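\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{observation}{Observation}
\newtheorem*{exone}{Example 1}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\inform}{\mathsf{I}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Measuring individual rationality from short panels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choice probabilities that satisfy the random utility model can come from a population in which nobody maximizes a preference. We ask how many choices per person are needed to tell how rational a population is. When items are available independently at random, or menus are random sets of a fixed size, the answer does not depend on the size of the choice problem. Two choices per person reveal whether the population is close to rational. With $T$ choices per person, the whole distribution of the Houtman--Maks index is identified, and can be estimated, up to an error that is polynomially small in $T$. Both bounds are uniform over the number of alternatives, the size of the menus, and all individual behavior. In contrast, learning the share of exactly rational people on a complete domain of $K$ menus takes order $\sqrt K$ choices per person.
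\end{abstract}

\noindent{\small\textbf{Keywords}: Stochastic choice, random utility, panel data, Houtman--Maks index.}

\noindent{\small\textbf{JEL Classification}: C14, C23, D01, D91.}

\section{Introduction}

A good fit of the random utility model (RUM) is often read as evidence that individuals maximize preferences. \citet{becker} warned against this kind of inference, and \citet{CP} made the warning exact. They characterize the choice probabilities that can be generated by a population with no rational member, and show that these include every RUM with sufficiently dispersed preferences. One choice per person therefore cannot establish individual rationality.

The usual remedy is to observe each person long enough to fit her preference. With $n$ alternatives this takes a number of choices of order $n$, which is out of reach when $n$ is large. We show that it is also unnecessary. How rational people are can be learned without learning what they prefer, from a number of choices per person that does not grow with $n$ or with the size of the menus.

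\begin{exone}
People choose from pairs out of tea, coffee and cocoa. In one population the six preferences are equally frequent. In another, half choose tea over coffee, coffee over cocoa and cocoa over tea, and the other half follow the reverse cycle. In both populations every drink is chosen half of the time from every pair.

Now offer each person the drink she has just chosen against the one she has not seen. The first population keeps its drink with probability $2/3$. The second never does. No pair of answers is inconsistent, yet the frequency of repetition separates the two populations.
\end{exone}

We measure a person's irrationality by the index of \citet{HM}: the probability that, on a random menu, her choice differs from that of her best-fitting preference. We place no restriction on individual behavior or on heterogeneity.

Our first result, Theorem \ref{thm:two}, extends the example. Offer each person her earlier choice together with a fresh random menu. All rational people retain it at the same rate, and everyone else retains it less often. If the population falls short of the rational rate by $\Delta$, its mean index lies between $\Delta/2$ and $5\sqrt{\Delta\log(e/\Delta)}$. No use of two choices can improve the square root.

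Our main result, Theorem \ref{thm:main}, measures the index itself. Give each person a random assortment of her own, draw $T$ menus from it, and compute the ordinary Houtman--Maks index of her answers. If availability is independent across categories of items, the expected error is $O(T^{-1/6}\log T)$, with a universal constant. Short panels thus identify the population distribution of irrationality to any desired accuracy.

We then examine the limits of this conclusion. The share of exactly rational people, which is the parameter bounded by Caliari and Petri, needs exponentially long panels. The error in the main theorem cannot fall faster than $1/T$, and some restriction on the distribution of menus is necessary. We close with extensions to menus of fixed size, to correlated availability, and to behavioral models.

\subsection{Related Literature}

\citet{HS}, \citet{IR} and \citet{CP} study what cross-sections imply about the share of rational individuals. At the other extreme, \citet{DMMPT} let the analyst observe the distribution of entire choice functions. We study the panels in between. Existing guarantees for individual data proceed by learning the person's behavior. \citet{kalai} shows that learning a rational choice function takes order $n$ observations. \citet{GMT} obtain power guarantees for revealed preference tests by learning a Lipschitz demand function, with sample sizes that are exponential in the number of goods.

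For binary menus, Theorem \ref{thm:two} is essentially known. \citet{KBS} count cyclic triples through the scores of the alternatives, and \citet{FS} show that a tournament at distance $\varepsilon$ from transitivity has a density of cyclic triples at least of order $\varepsilon^2$. For sets in which all items appear independently with the same probability, \citet{BGH} prove that maximizing an order is the best way for two parties to select the same item. We borrow their device of sorting items by how often they are selected. What we add is a stability bound that is uniform in the menu size and in the availability rates.

Theorem \ref{thm:main} is related to subsampling theorems for dense constraint satisfaction problems \citep{GGR,AVKK,JKM}, where the arity of a constraint plays the role of the menu size. \citet{BCC} recently obtained such a theorem with a sample size polynomial in the arity. Our main theorem has no dependence on it at all. The proof uses two known tools, correlation rounding \citep{BRS,RT} and sample compression \citep{LW}. Its main additional step shows that a best-fitting preference can be described with a small amount of information per menu, however large the menus are.

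\section{Preliminaries}\label{sec:prelim}

Let $X$ be a finite set of $n$ items. A \emph{design} is a probability distribution $\pi$ on subsets of $X$, called menus. Its \emph{domain} $\A$ consists of the menus that have positive probability and at least two items. We write $p_x=\pi\{A:x\in A\}$ and discard items with $p_x=0$. The design is known to the analyst.

A \emph{choice function} selects $c(A)\in A$ for each $A\in\A$. We set $c(\{x\})=x$ and $c(\emptyset)=*$. A \emph{preference} $P$ is a strict linear order on $X$, and $c_P$ selects the $P$-best item. The \emph{index} of $c$ is
\[
d(c)=\min_P\ \pi\{A: c(A)\neq c_P(A)\}.
\]
We call $c$ \emph{rational} if $d(c)=0$. A \emph{population} is a distribution $\mu$ on choice functions. We write $\lambda_\mu$ for the distribution of $d(c)$ under $\mu$, and $\bar d(\mu)$ for its mean. Logarithms are natural.

\begin{definition}\leavevmode
\begin{enumerate}
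\item In a \emph{product design}, $X$ is partitioned into categories $X_i$, and each category independently contributes one item or none to the menu.
\item An \emph{availability design} is a product design whose categories are singletons.
\item For $2\le k\le n$, the \emph{$k$-uniform design} is uniform on the menus of size $k$.
\end{enumerate}
\end{definition}

Product designs allow arbitrary probabilities within each category. They cover independent stock-outs, and experiments in which each brand appears with independently drawn attributes. Equal weights on all subsets of $X$ give the availability design with $p_x=1/2$.

\begin{definition}
Populations $\mu$ and $\mu'$ are \emph{$T$-equivalent} if $(c(A_1),\dots,c(A_T))$ has the same distribution under both, for all $A_1,\dots,A_T\in\A$.
\end{definition}

A \emph{questionnaire} presents at most $T$ menus to a person, possibly at random and in response to her earlier answers. Its transcript has the same distribution under any two $T$-equivalent populations. The case $T=1$ is that of ordinary stochastic choice data, which can be entirely uninformative.

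\begin{observation}
Suppose that $\pi(A)$ depends only on $|A|$. Given any population, relabel the items by a uniformly random permutation. This preserves $\lambda_\mu$ and makes choice from each menu uniform. Hence every feasible distribution of the index arises in a population that is $1$-equivalent to the RUM with equally likely preferences.
\end{observation}

\section{Two choices per person}\label{sec:two}

In this section $\pi$ is an availability design or a $k$-uniform design. Put $a_x=1-p_x/2$ in the first case and $a_x=1$ in the second. The \emph{win rate} of $x$ is $w_c(x)=\pi\{c(A)=x\mid x\in A\}$. Let $u_c(x)=a_xw_c(x)$ and $u_c(*)=0$.

\begin{definition}[Retention]
Draw $A\sim\pi$ and observe $x=c(A)$. Draw $B$ from $\pi$ conditional on $x\in B$, and record $a_x\one\{c(B)=x\}$. Record zero if $A$ is empty. The \emph{retention rate} is the mean of the record,
\[
R(c)=\E\,u_c(c(A))=\sum_x a_xp_x\,w_c(x)^2 .
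\]
\end{definition}

The following lemma collects what we need about rational behavior. Write $u_P$ for $u_{c_P}$. For $|A|\ge2$, let $G_P(A)$ be the difference between the values of $u_P$ at the best and second-best items of $A$.

\begin{lemma}\label{lem:bench}
The rate $R(c_P)$ has the same value $R^*$ for every preference $P$. The function $u_P$ lies in $[0,1]$ and weakly decreases along $P$. For every $\eta\in(0,1]$,
\[
\pi\{A:|A|\ge2,\ G_P(A)<\eta/2\}\le \eta\,\big(3+2\log(1/\eta)\big).
\]
\end{lemma}

The proof is in Appendix \ref{app:other}. For availability designs it gives $R^*=\frac12\big(1-\pi(\emptyset)^2\big)$. Thus, when menus are rarely empty, the rational retention rate is one half.

\begin{theorem}\label{thm:two}
Let $\mu$ be any population and let $\Delta=R^*-\E_\mu R(c)$. Then $\Delta\in[0,1]$ and
\[
\frac{\Delta}{2}\ \le\ \bar d(\mu)\ \le\ 5\sqrt{\Delta\log(e/\Delta)},
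\]
where the right side is zero if $\Delta=0$.
\end{theorem}

\begin{proof}
Fix $c$ and put $\Delta_c=R^*-R(c)$. Write
\[
\langle c,c'\rangle=\sum_xa_xp_xw_c(x)w_{c'}(x)=\E\,u_{c'}(c(A)).
\]
This is an inner product of win-rate vectors, with $\langle c,c\rangle=R(c)$. For a preference $P$ define
\[
L_P=R^*-\langle c,c_P\rangle=\E\big[u_P(c_P(A))-u_P(c(A))\big].
\]
The bracket lies in $[0,1]$ and vanishes when $c(A)=c_P(A)$. Since $R(c)-2\langle c,c_P\rangle+R^*\ge0$, we have
\[
\Delta_c\le2L_P\le2\pi\{c(A)\ne c_P(A)\}.
\]
Minimizing over $P$ gives $\Delta_c\le2d(c)$.

Now let $P$ rank the items in decreasing order of $u_c$. Then $u_c(c(A))\le u_c(c_P(A))$ for every $A$, so $R(c)\le\langle c,c_P\rangle$. Hence $0\le L_P\le\Delta_c\le R^*\le1$. Whenever $c(A)\ne c_P(A)$, the bracket above is at least $G_P(A)$. Lemma \ref{lem:bench} and Markov's inequality give
\[
d(c)\le\eta\big(3+2\log(1/\eta)\big)+2\Delta_c/\eta\qquad\text{for all }\eta\in(0,1].
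\]
Average both bounds over $\mu$. If $\Delta=0$, let $\eta\to0$. Otherwise put $\ell=\log(e/\Delta)$ and $\eta=\sqrt{\Delta/\ell}$. Then $2\log(1/\eta)=\ell-1+\log\ell\le2\ell-2$, so the upper bound is at most $3\eta\ell+2\Delta/\eta=5\sqrt{\Delta\ell}$.
\end{proof}

The deficit $\Delta$ is estimated by a mean of bounded records. The number of people needed to estimate it is therefore also independent of the choice problem.

\begin{exone}[continued]
Here $n=3$ and $k=2$. A rational person has win rates $(1,\frac12,0)$, so $R^*=5/6$. A cyclic person has win rates $(\frac12,\frac12,\frac12)$, so $R=1/2$. Her deficit and her index both equal $1/3$.
\end{exone}

The distance between the two bounds reflects what two choices can identify. In particular, Theorem \ref{thm:two} is sharp up to constants and the logarithm.

\begin{proposition}\label{pro:sqrt}
For every integer $b\ge1$, the $2$-uniform design on $3b$ items has $2$-equivalent populations $\mu,\mu'$ with $\bar d(\mu)\ge 2/(9b)$ and $\bar d(\mu')\le1/b^2$.
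\end{proposition}
\begin{proof}
See Appendix \ref{app:other}.
\end{proof}

\section{The distribution of irrationality}\label{sec:main}

Two choices cannot tell a few very irrational people from many slightly irrational ones. We now show that a bounded number of choices can. The menus have to be selected with some care.

\begin{exone}[continued]
Replace the three drinks by a million, and show each person twenty independent random pairs. Almost always the pairs are disjoint, so her answers are perfectly rationalizable whatever her behavior. Pairs drawn from a small personal assortment do overlap. The danger is then that the assortment makes her look more rational than she is.
\end{exone}

\begin{definition}[Assortment questionnaire]
Let $\pi$ be a product design, let $T\ge2$, and put $m=\lceil T^{2/3}\rceil$.
\begin{enumerate}
\item Draw $A_1,\dots,A_m$ independently from $\pi$, without presenting them. Let $\hat p_x$ be the fraction of them that contain $x$.
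\item Let $\hat\pi$ be the product design with the same categories and with probabilities $\hat p_x$. Present $T$ independent menus $B_1,\dots,B_T\sim\hat\pi$.
\item Report $\hat d=\min_P\frac1T\,|\{t:c(B_t)\ne c_P(B_t)\}|$.
\end{enumerate}
\end{definition}

Each $B_t$ has marginal distribution $\pi$. The questionnaire only changes the dependence among the menus shown to the same person, and it does not adapt to her answers.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, for every finite $X$, every product design, every choice function $c$ and every $T\ge2$,
\[
\E\,\big|\hat d-d(c)\big|\ \le\ \varepsilon_T:=C\,T^{-1/6}\log T .
\]
\end{theorem}

\noindent\emph{Proof (sketch).} The full proof is in Appendix \ref{app:main}. A preference that fits well on $\pi$ also fits well on the sample, so the difficulty is to rule out overfitting. We do so in three lemmas. By Lemma \ref{lem:sample}, a good fit on the sample implies a good fit on the assortment, because only about $m\log T$ top positions of a preference matter there. By Lemma \ref{lem:round}, a good fit on the assortment extends to all of $X$ if the ranks of the items in one menu have small entropy. Lemma \ref{lem:pool} supplies the entropy bound. A typical menu has only logarithmically many items that need a rank, and they can be taken from the items that the person chooses with non-negligible probability. The expected number of the latter in a menu is at most $m$, whatever its size.

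\medskip

Let $W_1$ denote the Wasserstein distance on $[0,1]$, which is the area between two distribution functions.

\begin{corollary}\label{cor:ident}
Let $\pi$ be a product design.
\begin{enumerate}
\item If $\mu$ and $\mu'$ are $T$-equivalent, then $W_1(\lambda_\mu,\lambda_{\mu'})\le2\varepsilon_T$. In particular, for all $s\ge0$ and $\delta>0$,
\[
\mu\{d\le s\}\le\mu'\{d\le s+\delta\}+2\varepsilon_T/\delta .
\]
\item If $N$ people drawn independently from $\mu$ answer independent assortment questionnaires, the empirical distribution $\hat\lambda$ of their reports satisfies
\[
\E\,W_1(\hat\lambda,\lambda_\mu)\le\varepsilon_T+\frac1{2\sqrt N}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the law of $\hat d$ is within $\varepsilon_T$ of $\lambda_\mu$. This law is the same for $T$-equivalent populations, which proves the first bound. For the second, integrate the $1/\delta$-Lipschitz function that falls linearly from one at $s$ to zero at $s+\delta$. Part (2) follows because an empirical distribution function has standard deviation at most $1/(2\sqrt N)$ at each point.
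\end{proof}

Part (1) concerns identification and does not require the analyst to control the menus. It applies equally when each person faces $T$ independent menus from $\pi$, since the distribution of such panels determines every joint distribution of $T$ choices.

\section{Discussion I: The share of rational decision-makers}

Corollary \ref{cor:ident} bounds the share of people who are rational up to a tolerance. The tolerance cannot be dropped. Let $n\ge3$ and let $\A$ contain all $K=2^n-n-1$ menus with at least two items. Put $K'=K-\binom n2$.

\begin{proposition}\label{pro:share}\leavevmode
\begin{enumerate}
\item If $T^2<K'$, there are $T$-equivalent populations whose shares of rational people differ by at least $1-2T^2/(K'-T^2)$. Both can be chosen $1$-equivalent to a RUM.
\item If $T\ge n$, the shares of rational people in any two $T$-equivalent populations differ by at most $4\exp\big(-2(T-n+1)/\sqrt K\big)$.
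\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{app:other}. The argument transfers the approximate inclusion--exclusion bounds of \citet{LN} and \citet{NS} to choice functions.
\end{proof}

The panel length needed to learn the rational share is thus of order $\sqrt K$. With forty items, ten thousand choices per person may leave open whether the share is above $99.9\%$ or below $0.1\%$. The reason is that one departure on one menu makes a person irrational. The non-identification found by Caliari and Petri therefore survives very long panels, while its counterpart for the degree of irrationality disappears in short ones.

\section{Discussion II: The rate and the design}

The next result shows that the accuracy in Corollary \ref{cor:ident} is necessarily polynomial in $T$, and that the restriction on the design is needed.

\begin{proposition}\label{pro:limits}
There is a universal constant $\kappa>0$ with the following properties.
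\begin{enumerate}
\item For every $T$, some product design has $T$-equivalent populations whose mean indices differ by at least $\kappa/T$.
\item For infinitely many $n$, some design on binary menus of $n$ items has two $\lfloor\kappa n\rfloor$-equivalent populations whose mean indices differ by at least $\kappa$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{app:other}.
\end{proof}

On any design, $T$ independent menus estimate the index with error $O(\sqrt{n\log n/T})$, by Hoeffding's inequality over the $n!$ preferences. Part (2) says that on unrestricted designs this is the right panel length up to a logarithm.

\section{Two extensions}\label{sec:ext}

\subsection{Menus of fixed size}
The $k$-uniform design is not a product design, but the same conclusion holds with a slower rate.

\begin{corollary}\label{cor:uniform}
For every $k$-uniform design and every $T\ge2$, some questionnaire with at most $T$ menus estimates $d(c)$ with expected error at most $7\sqrt{\varepsilon_T}$, for every $c$. Corollary \ref{cor:ident} holds for this questionnaire with $7\sqrt{\varepsilon_T}$ in place of $\varepsilon_T$.
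\end{corollary}
\begin{proof}
See Appendix \ref{app:other}.
\end{proof}

\subsection{Other models and correlated availability}
Caliari and Petri record a general question, due to Ran Spiegler: when can the aggregate choices of a model be reproduced by people who violate it? For a large class of models, short panels rule out such imitation by people who violate the model substantially.

An \emph{$r$-ranking model} has a parameter $\theta$ consisting of any $r$ linear orders on $X$ and any $r$ subsets of $X$. It specifies admissible choices $\mathcal M(A,\theta)\subseteq A$ that depend on $\theta$ only through its restriction to $A$. Examples are choice by one of $r$ rationales, satisficing along a search order, choice of the median item, and maximizing one order among the top few items of another. The index of $c$ for the model is
\[
d^{\mathcal M}(c)=\min_\theta\ \pi\{A\ne\emptyset: c(A)\notin\mathcal M(A,\theta)\}.
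\]
A design has \emph{shelf size at most $k$} if a menu can be generated by drawing a set from a product design of mean size at most $k$ and then deleting items by an arbitrary random rule. Every design has shelf size at most $n$. A mixture of availability designs has shelf size at most the sum of their mean sizes: stock each item with the largest of its probabilities, then draw a component and thin accordingly.

\begin{theorem}\label{thm:models}
There is a universal constant $C'$ with the following property. For every $r$-ranking model, every design of shelf size at most $k$ with $k\ge1$, and every $T\ge2$, some questionnaire with at most $T$ menus estimates $d^{\mathcal M}(c)$, for every $c$, with expected error at most
\[
C'\sqrt{rk\log(kT)}\;T^{-1/6}.
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:other}.
\end{proof}

The bound is free of $n$. Unlike Theorem \ref{thm:main}, it depends polynomially on a size parameter, and in this respect it is of the same kind as the theorem of \citet{BCC}. By Proposition \ref{pro:limits}(2), the dependence on $k$ cannot be removed.

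\section{Concluding remarks}

Irrational populations can reproduce the market shares of rational ones. On the designs of Section \ref{sec:two} they cannot reproduce the rate at which rational people repeat their choices. With a bounded number of further choices per person, their distance from rationality can be measured, even when the panel says little about anyone's preference.

Several questions remain. We have not determined the best exponent of $T$ for product designs, which lies between $1/6$ and $1$. Our constants are not tuned for applications, and we do not address the cost of computing $\hat d$. Finally, the bounds that are free of menu size do not cover linear budget sets, where the availability of different bundles is strongly dependent.

\appendix

\section{Auxiliary results}\label{app:aux}

We write $\pi(g)=\E_{A\sim\pi}\,g(A)$, and use $\ent$ and $\inform$ for entropy and mutual information. We use the following standard facts.

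\begin{enumerate}
\item[(F1)] \emph{Hoeffding.} A centered sum $Z$ of at most $T$ independent $[0,1]$-valued variables satisfies $\E e^{sZ}\le e^{s^2T/8}$ for all $s$. The maximum of $J$ variables with this property has mean at most $\sqrt{(T\log J)/2}$.
\item[(F2)] \emph{Pinsker.} If one distribution has relative entropy $D$ from another, the two means of a $[0,1]$-valued function differ by at most $\sqrt{D/2}$.
\item[(F3)] \emph{Duality.} Let $f$ be continuous on a compact metric space, and let $\mathcal V$ be a finite-dimensional space of continuous functions that contains the constants. If $f$ has uniform distance $e_0$ from $\mathcal V$, there are two probability measures that agree on $\mathcal V$ and whose means of $f$ differ by $2e_0$.
\item[(F4)] \emph{A.~A.~Markov.} A polynomial $g$ of degree at most $T$ on an interval of length $L$ satisfies $\max|g'|\le(2T^2/L)\max|g|$.
\end{enumerate}

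In the assortment questionnaire, let $\xi_{ij}$ be the item that category $i$ contributes to $A_j$, or $*$ if there is none. We refer to $i$ as the row and $j$ as the column.

\begin{lemma}\label{lem:sym}
Permuting the entries of one row of $(\xi_{ij})$ preserves $\hat p$ and the law of the array. Conditional on $\hat p$, each $A_j$ has law $\hat\pi$. For every function $g$ from menus to $[0,1]$,
\[
\E\,\hat\pi(g)=\pi(g),\qquad \operatorname{Var}\hat\pi(g)\le\pi(g)/m .
\]
\end{lemma}
\begin{proof}
The entries are independent, and identically distributed within each row. Given $\hat p$, the rows are therefore independent uniform arrangements of their entries, so each column has law $\hat\pi$. Hence $\hat\pi(g)=\E[\frac1m\sum_jg(A_j)\mid\hat p]$, and conditioning does not increase variance.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We prove a more general statement, which also covers people who randomize. A \emph{response rule} is a function $\phi(x,A)\ge0$ that vanishes for $x\notin A$ and satisfies $\sum_x\phi(x,A)\le1$. Set $\phi(*,\emptyset)=0$. Facing $B_t$, the person gives the response $y_t=x$ with probability $\phi(x,B_t)$, and a void response otherwise, independently across $t$. For a design $\nu$ define
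\begin{gather*}
F_P(\nu)=\E_{A\sim\nu}\,\phi(c_P(A),A),\qquad F(\nu)=\max_PF_P(\nu),\\
\hat F_P=\tfrac1T|\{t:y_t=c_P(B_t)\in X\}|,\qquad\hat F=\max_P\hat F_P .
\end{gather*}

\begin{proposition}\label{pro:rule}
For every product design and every response rule,
\[
\E|\hat F-F(\pi)|=O(T^{-1/6}\log T),
\]
with a universal constant.
\end{proposition}

We take $C$ in Theorem \ref{thm:main} to be at least this constant. By enlarging constants we may assume $T\ge8$, so that $m\ge4$.

\subsection{From the sample to the assortment}

\begin{lemma}\label{lem:sample}
$\E[\hat F\mid\hat p]\le F(\hat\pi)+O(T^{-1/6}\log T)$.
\end{lemma}

\noindent\emph{Idea of the proof.} The fit of a preference is captured by a short list of the person's own responses. The number of such lists does not depend on the number of items.

\begin{proof}
Condition on $\hat p$, so that the pairs $(B_t,y_t)$ are independent and identically distributed. Put $h=\lceil m\log T\rceil$. A \emph{list} is a sequence of at most $h$ distinct items with $\hat p_x>0$. For a list $z$, set $g_z(B,y)=1$ if either
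\begin{itemize}
\item $y$ is the first item of $z$ that belongs to $B$, or
\item $z$ has length $h$ and none of its items belongs to $B$.
\end{itemize}
Otherwise set $g_z(B,y)=0$. The first event implies $y=c_P(B)$ for any $P$ that begins with $z$. The second has probability at most $e^{-h/m}\le1/T$, because categories are independent and each listed item has $\hat p_x\ge1/m$. Hence $g_z$ has mean at most $F(\hat\pi)+1/T$.

Given the sample and a preference $P$, let $z$ list the $h$ best distinct non-void responses in the order $P$, or all of them if there are fewer. Suppose that $y_t=c_P(B_t)\in X$. If $y_t$ is listed, it is the first listed item in $B_t$. If it is not, then $z$ has length $h$ and all its items are better than $y_t$, so none belongs to $B_t$. In both cases $g_z(B_t,y_t)=1$.

Every such list is the sequence of responses at a sequence $I$ of at most $h$ dates. There are at most $(T+1)^h$ sequences $I$. Let $g_I$ be the corresponding function, or zero if the responses at $I$ do not form a list. Conditional on the observations at $I$, the function $g_I$ is fixed and the other observations are independent. Thus
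\[
Z_I=\sum_{t\notin I}\Big(g_I(B_t,y_t)-\E\big[g_I(B_t,y_t)\mid(B_s,y_s)_{s\in I}\big]\Big)
\]
satisfies the moment bound in (F1). We have shown that
\[
T\hat F\le h+T\big(F(\hat\pi)+1/T\big)+\max_IZ_I .
\]
By (F1),
\[
\E[\hat F\mid\hat p]\le F(\hat\pi)+\frac{h+1}T+\sqrt{\frac{h\log(T+1)}{2T}} .
\]
Since $h=O(T^{2/3}\log T)$, the lemma follows.
\end{proof}

\subsection{From the assortment to the design}

A \emph{grading} is a map from $X$ to a finite set $\Gamma$. A \emph{local payoff} is a function $V(A,\sigma)\in[0,1]$ that depends on the grading $\sigma$ only through its restriction to $A$.

\begin{lemma}\label{lem:round}
Let $V$ be a local payoff and let $\sigma$ be a grading determined by $\hat p$. Put
\[
\Lambda=\sum_xp_x\,\ent(\sigma_x\mid x\in A_1),
\]
where each entropy is that of the conditional law of $\sigma_x$ given the event $x\in A_1$. Then
\[
\E\,\hat\pi\big(V(\cdot,\sigma)\big)\le\max_{\sigma'}\pi\big(V(\cdot,\sigma')\big)+\sqrt{2\Lambda}\;m^{-1/4}.
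\]
\end{lemma}

\noindent\emph{Idea of the proof.} Reveal the first $t$ columns together with their grades. For a suitable $t$, the next column is still almost a fresh menu, and the grades of its items are almost independent. Its payoff can then be matched by grading every item of $X$ independently.

\begin{proof}
Let $\gamma_{ij}$ be the grade of $\xi_{ij}$, with a fixed symbol if $\xi_{ij}=*$. Write $Y_{ij}=(\xi_{ij},\gamma_{ij})$ and $\gamma_j=(\gamma_{ij})_i$, and let $Z_t$ be the first $t$ columns of $Y$. Since $\sigma$ depends only on $\hat p$, Lemma \ref{lem:sym} shows that the law of $Y$ is invariant under permutations within any row. It also shows that the left side of the claim equals $\E\,V(A_j,\sigma)$ for each $j$.

\medskip\noindent\emph{Step 1: choosing $t$.} For $0\le t<m$ put
\[
\Phi_t=\sum_i\ent(\gamma_{im}\mid\xi_{im},Z_t).
\]
This sequence is nonnegative and nonincreasing, and $\Phi_0=\Lambda$. Let $\tau=\lfloor\sqrt m\rfloor$, so that $\sqrt m/2\le\tau\le m/2$. Choose $t<\tau$ with $\Phi_t-\Phi_{t+1}\le\Lambda/\tau$. Put $j=t+1$, and note that $j<m$.

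\medskip\noindent\emph{Step 2: the next menu is almost fresh.} The menus $A_{t+1},\dots,A_m$ are independent of one another and of $A_1,\dots,A_t$. They are also exchangeable given $Z_t$. Therefore
\begin{align*}
(m-t)\,\inform(A_j;Z_t)&\le\inform(A_{t+1},\dots,A_m;Z_t)\\
&\le\ent(\gamma_1,\dots,\gamma_t\mid A_1,\dots,A_t)\le t\Lambda .
\end{align*}
Hence $\inform(A_j;Z_t)\le2\Lambda/\sqrt m$.

\medskip\noindent\emph{Step 3: its grades are almost independent.} Let $Y_{-i,j}$ be column $j$ without row $i$. The chain rule gives the first inequality below. The equality follows by exchanging entries $j$ and $m$ of row $i$, which leaves $Y_{-i,j}$ and $Z_t$ unchanged:
\begin{align*}
\ent(\gamma_j\mid A_j,Z_t)&\ge\sum_i\ent(\gamma_{ij}\mid\xi_{ij},Y_{-i,j},Z_t)\\
&=\sum_i\ent(\gamma_{im}\mid\xi_{im},Y_{-i,j},Z_t)\ \ge\ \Phi_{t+1}.
\end{align*}
The same exchange gives $\sum_i\ent(\gamma_{ij}\mid\xi_{ij},Z_t)=\Phi_t$.

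\medskip\noindent\emph{Step 4: rounding.} Draw $Z_t$ from its true law. For each item $x$, in category $i$, independently draw $\sigma'_x$ from the conditional law of $\gamma_{ij}$ given $\xi_{ij}=x$ and $Z_t$. Use any grade if this conditioning event is null. Then draw $A\sim\pi$ independently of everything else.

The relative entropy of the true law of $(Z_t,A_j,\sigma|_{A_j})$ from the law of $(Z_t,A,\sigma'|_A)$ equals
\[
\inform(A_j;Z_t)+\sum_i\ent(\gamma_{ij}\mid\xi_{ij},Z_t)-\ent(\gamma_j\mid A_j,Z_t).
\]
By Steps 1--3 this is at most $2\Lambda/\sqrt m+\Lambda/\tau\le4\Lambda/\sqrt m$. By (F2),
\[
\E\,V(A_j,\sigma)\le\E\,V(A,\sigma')+\sqrt{2\Lambda}\,m^{-1/4}.
\]
Since $A$ is independent of $\sigma'$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:pool}
$\E\,F(\hat\pi)\le F(\pi)+O(m^{-1/4}\log m)$.
\end{lemma}

\noindent\emph{Idea of the proof.} Ranking all items would make $\Lambda$ grow with the menu size. We keep only the top of the optimal preference, and remove from it the items that the person rarely chooses under $\pi$. This loses little fit and leaves $\Lambda=O(\log^2m)$.

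\begin{proof}
Put $b=1+\log m$, $q=\lfloor mb\rfloor$ and $\Gamma=\{0,\dots,q\}$. Let $V(A,\sigma)=\phi(x,A)$ if some $x\in A$ has a positive grade that is strictly higher than every other grade in $A$. Otherwise let $V(A,\sigma)=0$. Refining a grading to a preference shows that $\pi(V(\cdot,\sigma'))\le F(\pi)$ for every $\sigma'$.

\medskip\noindent\emph{Step 1: rarely chosen items.} For $x\in X_i$ define
\[
g_x(A)=\phi\big(x,(A\setminus X_i)\cup\{x\}\big),\qquad w(x)=\pi(g_x),\qquad\hat w(x)=\hat\pi(g_x).
\]
Then $\sum_xp_xw(x)\le1$. Hence the nonrandom set $X^+=\{x:w(x)\ge1/m\}$ satisfies
\begin{equation}\label{eq:heavy}
\sum_{x\in X^+}p_x\le m .
\end{equation}
The variable $\hat w(x)$ depends only on the rows other than $i$, so it is independent of $\hat p_x$. By Lemma \ref{lem:sym}, $\E\,\hat w(x)^2\le w(x)^2+w(x)/m$. It follows that
\begin{equation}\label{eq:light}
\E\sum_{x\notin X^+}\hat p_x\hat w(x)^2\le\frac2m\sum_{x\notin X^+}p_xw(x)\le\frac2m .
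\end{equation}

\medskip\noindent\emph{Step 2: the grading.} Let $P$ maximize $F_P(\hat\pi)$, with ties broken by a fixed rule. Among the items with $\hat p_x>0$, let $S$ be the shortest top segment of $P$ with $\sum_{x\in S}\hat p_x\ge\log m$. If there is no such segment, let $S$ contain all these items. Then
\[
\sum_{x\in S}\hat p_x\le b,\qquad|S|\le q,\qquad\hat\pi\{A\ne\emptyset,\ A\cap S=\emptyset\}\le1/m .
\]
Give the items of $S\cap X^+$ distinct positive grades, higher for items that are better under $P$. Give all other items grade zero. This grading $\sigma$ is determined by $\hat p$.

If a menu drawn from $\hat\pi$ meets $S$, its best item lies in $S$. If that item also lies in $X^+$, then $V(A,\sigma)=\phi(c_P(A),A)$. Therefore
\[
F(\hat\pi)\le\hat\pi\big(V(\cdot,\sigma)\big)+\frac1m+\sum_{x\in S\setminus X^+}\hat p_x\hat w(x).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:light}, the last sum has mean at most $\sqrt{2b/m}$.

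\medskip\noindent\emph{Step 3: its entropy.} Items outside $X^+$ always have grade zero. For $x\in X^+$, bound the entropy by the cross-entropy with the distribution that puts mass $1-1/m$ on zero and $1/(mq)$ on each positive grade:
\[
\ent(\sigma_x\mid x\in A_1)\le\frac2m+\Pr(\sigma_x>0\mid x\in A_1)\log(mq).
\]
By Lemma \ref{lem:sym},
\[
\sum_xp_x\Pr(\sigma_x>0\mid x\in A_1)=\E\sum_{x:\sigma_x>0}\hat p_x\le b .
\]
Together with \eqref{eq:heavy}, this gives $\Lambda\le2+b\log(mq)=O(\log^2m)$. Lemma \ref{lem:round} completes the proof.
\end{proof}

\subsection{Completing the proof}

Lemmas \ref{lem:sample} and \ref{lem:pool} give $\E\hat F\le F(\pi)+O(T^{-1/6}\log T)$. Let $P^*$ maximize $F_P(\pi)$. By Lemma \ref{lem:sym}, $\hat F_{P^*}$ has mean $F(\pi)$ and variance at most $1/m+1/T$. Since $\hat F\ge\hat F_{P^*}$,
\begin{equation}\label{eq:twosided}
\E|\hat F-F(\pi)|\le\big(\E\hat F-F(\pi)\big)+\sqrt{1/m+1/T}.
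\end{equation}
This proves Proposition \ref{pro:rule}.

For Theorem \ref{thm:main}, take $\phi(x,A)=\one\{c(A)=x\}$ for $x\in X$. Then
\[
d(c)=\pi\{A\neq\emptyset\}-F(\pi),\qquad\hat d=\tfrac1T|\{t:B_t\ne\emptyset\}|-\hat F .
\]
The fraction of nonempty menus has mean $\pi\{A\neq\emptyset\}$ and variance at most $1/m+1/T$. The theorem follows. \qed

\section{Remaining proofs}\label{app:other}

\subsection{Proof of Lemma \ref{lem:bench}}

Number the items $1,\dots,n$ from best to worst under $P$, and write $w_j$ and $u_j$ for the values associated with $c_P$. Item $j$ is the best in the menu with probability $p_jw_j$. For $l>j$, let $\beta_{jl}$ be the conditional probability, given this event, that the menu has another item numbered at most $l$.

For an availability design put $s_j=\prod_{i\le j}(1-p_i)$, with $s_0=1$. Then $w_j=s_{j-1}$ and $u_j=(s_{j-1}+s_j)/2$, so $u_j$ is weakly decreasing and
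\[
R(c_P)=\sum_j\frac{s_{j-1}^2-s_j^2}2=\frac{1-s_n^2}2 .
\]
Since $s_j\ge s_{l-1}$ and $s_l\le s_{j-1}(1-\beta_{jl})$, we also have
\[
u_j-u_l\ge\frac{s_{j-1}-s_l}2\ge\frac{w_j\beta_{jl}}2 .
\]

For the $k$-uniform design, $u_j=w_j=\binom{n-j}{k-1}\big/\binom{n-1}{k-1}$ and $p_j=k/n$. Again $u_j$ is weakly decreasing and $R(c_P)$ does not depend on $P$. When $w_j>0$ we have $\beta_{jl}=1-w_l/w_j$, so $u_j-u_l=w_j\beta_{jl}$.

In both cases, consider the largest $l>j$ with $u_j-u_l<\eta/2$, if there is one. Then $w_j\beta_{jl}<\eta$. So the probability that $j$ is best and $G_P<\eta/2$ is at most $p_j\min\{w_j,\eta\}$.

Let $t_j=\sum_{i\le j}p_i$. In both designs $w_j\le e^{-t_{j-1}/2}$. For the $k$-uniform design this follows from $w_j\le(1-\frac{k-1}{n-1})^{j-1}$ and $\frac{k-1}{n-1}\ge\frac k{2n}$. Since $t_j-t_{j-1}\le1$,
\[
\sum_jp_j\min\{w_j,\eta\}\le\int_0^\infty\min\{e^{-(t-1)/2},\eta\}\,dt=\eta\big(3+2\log(1/\eta)\big).\qed
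\]

\subsection{Proof of Proposition \ref{pro:sqrt}}

Consider a population that is invariant under relabeling. Its choices from two disjoint pairs are uniform and independent. The joint law of its choices from $\{x,y\}$ and $\{x,z\}$ is determined by the probability that $x$ is chosen from both. A transitive triple has exactly one item that wins both of its pairs, and a cyclic triple has none. So the mean number of cyclic triples determines all joint distributions of two choices.

Following the block example of \citet{FS}, let $c$ rank $b$ blocks of three items linearly and cycle within each block. It has $b$ cyclic triples. These are disjoint, so $d(c)\ge b/\binom{3b}2\ge2/(9b)$. Let $c'$ cycle among three groups of $b$ items and be transitive within each group. It has $b^3$ cyclic triples.

Let $\mu$ consist of uniform relabelings of $c$. Let $\mu'$ put weight $b^{-2}$ on uniform relabelings of $c'$, and the rest on uniformly random preferences. Both populations have $b$ cyclic triples on average, and $\bar d(\mu')\le b^{-2}$. \qed

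\subsection{Proof of Proposition \ref{pro:share}}

(1) Fix $P$ and follow it on all binary menus. For $z\in\{0,1\}^{K'}$, let $c_z$ choose the best item from a larger menu $A$ if $z_A=0$, and the second-best if $z_A=1$. Then $c_z$ is rational exactly when $z=0$.

Let $e_0\le1/2$ be the uniform distance from $\one\{z=0\}$ to the polynomials in $z$ of degree at most $T$. Averaging a best approximation over permutations of the coordinates gives a univariate polynomial $g$ of degree at most $T$ with
\[
|g(j)-\one\{j=0\}|\le e_0\qquad\text{for }j=0,\dots,K'.
\]
Let $D=\max_{[0,K']}|g'|$. Then $|g-\frac12|\le1+D/2$ on $[0,K']$, and (F4) gives $D\le(2T^2/K')(1+D/2)$. Hence
\[
1-2e_0\le g(0)-g(1)\le D\le\frac{2T^2}{K'-T^2}.
\]
By (F3), there are two distributions of $z$ with the same marginals on any $T$ coordinates, whose masses at zero differ by $2e_0$. Relabeling the items uniformly preserves $T$-equivalence and the rational shares. It makes both populations $1$-equivalent to the uniform RUM.

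(2) Present $X$, remove the chosen item, and repeat. After $n-1$ questions this yields an order $P(c)$, which is the only preference that can rationalize $c$. Let $J(c)$ count the menus on which $c$ differs from $c_{P(c)}$. Put $s=T-n+1$, let $\mathcal T_s$ be the Chebyshev polynomial of degree $s$, and define
\[
g(j)=\mathcal T_s\Big(\frac{K+1-2j}{K-1}\Big)\Big/\,\mathcal T_s\Big(\frac{K+1}{K-1}\Big).
\]
Then $g(0)=1$, and for $1\le j\le K$,
\[
|g(j)|\le2\Big(\frac{\sqrt K-1}{\sqrt K+1}\Big)^s\le2e^{-2s/\sqrt K}.
\]
So $g(J(c))$ approximates the indicator of rationality within this error. Splitting according to the value of $P(c)$ and expanding $g$ writes $g(J(c))$ as a sum of functions of at most $n-1+s=T$ choices. Its mean is therefore the same in both populations. \qed

\subsection{Proof of Proposition \ref{pro:limits}}

(1) Take two categories of $N$ items, each contributing a uniformly random item. Given $\theta\in[0,1]$, choose the item of the first category with probability $\theta$, independently across the $N^2$ menus. Any fixed preference has expected error at least $\min\{\theta,1-\theta\}$, with equality for a preference that puts the appropriate category on top. By (F1), the expected index is within $O(\sqrt{\log N/N})$ of $\min\{\theta,1-\theta\}$.

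By Bernstein's theorem, the uniform distance from this function to the polynomials of degree $T$ is of order $1/T$; see \citet{CL} for the statement and its use in moment matching. By (F3), there are two laws of $\theta$ with the same first $T$ moments whose means of $\min\{\theta,1-\theta\}$ differ by order $1/T$. The resulting populations are $T$-equivalent. Taking $N$ large proves the claim.

\medskip
(2) We adapt the parity construction of \citet{BOT}, using the reductions of \citet{FGLSS} and \citet{karp}. Take $M=6N$ parity equations in $N$ binary variables, each on an independent uniformly random triple of variables. If $s$ left sides sum to zero, they involve at most $v=\lfloor3s/2\rfloor$ variables. For $s\le N/2$, the probability that some $s$ of them do so is at most
\[
\binom{6N}s\binom Nv(v/N)^{3s}\le\big(C_0\sqrt{s/N}\big)^s
\]
for a constant $C_0$. Hence, for a small constant $\delta>0$, every $\lfloor\delta N\rfloor$ left sides are linearly independent with probability tending to one. The expected number of pairs of equations that share a variable is $O(N)$. For large $N$, fix a system with the independence property and $O(N)$ such pairs.

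Form a graph with one vertex for each equation and each assignment to its three variables. Join two vertices if they disagree on a variable. Given right sides $\beta\in\{0,1\}^M$, call a vertex \emph{active} if its assignment satisfies its equation. There are $4M$ active vertices. Their largest independent set has size $\operatorname{sat}(\beta)$, the largest number of equations that can hold at once.

Introduce items $x_v,y_v$ for each vertex $v$, so that $n=96N$. The design is uniform on the menus $\{x_v,y_v\}$ and on the menus $\{y_v,x_{v'}\}$ for adjacent $v,v'$. There are $K=O(N)$ of them. Let $c_\beta$ choose $y_v$ from $\{y_v,x_{v'}\}$, and choose $x_v$ from $\{x_v,y_v\}$ exactly when $v$ is active.

Draw an arc from each chosen item to the rejected one. Then $Kd(c_\beta)$ is the least number of arcs whose deletion destroys all cycles. Cycles visit only items of active vertices. The only arc leaving an active $x_v$ goes to $y_v$, so we may restrict deletions to such arcs. The remaining digraph is acyclic exactly when the active vertices whose arcs survive form an independent set. Thus
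\[
Kd(c_\beta)=4M-\operatorname{sat}(\beta).
\]

In the first population, let $\beta$ be the vector of left sides at a uniformly random assignment, so that $\operatorname{sat}(\beta)=M$. In the second, let $\beta$ be uniform. By (F1),
\[
\E\operatorname{sat}(\beta)\le M/2+\sqrt{(MN\log2)/2}\le3M/4 .
\]
The mean indices differ by at least $M/(4K)$, which is bounded away from zero. Each choice depends on at most one coordinate of $\beta$, and any $\lfloor\delta N\rfloor$ coordinates are jointly uniform in both populations. So the populations are $\lfloor\delta N\rfloor$-equivalent. \qed

\subsection{Proof of Corollary \ref{cor:uniform}}

We may assume $\varepsilon_T<1$. Let $\pi'$ be the availability design with $p_x=k/n$. We apply Proposition \ref{pro:rule} to $\pi'$, with one of two response rules.

Suppose that $k\le1/\varepsilon_T$. Present a menu only if it has $k$ items, and record a void response otherwise. Then $F(\pi')=\alpha(1-d(c))$, where $\alpha=\pi'\{|A'|=k\}$. The size $|A'|$ is binomial with mean and mode $k$ and variance at most $k$. By Chebyshev's inequality, at most $5\sqrt k$ values carry probability at least $3/4$, so $\alpha\ge1/(7\sqrt k)$. The estimate $1-\hat F/\alpha$ has expected error at most $7\sqrt k\,\varepsilon_T\le7\sqrt{\varepsilon_T}$.

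Suppose that $k>1/\varepsilon_T$. Given $A'\sim\pi'$, add or delete uniformly random items to obtain a menu $A$ of size $k$. Then $A$ is $k$-uniform. Present $A$, and record $c(A)$ if it belongs to $A'$ and a void response otherwise. This defines a response rule for $A'$. Given their sizes, the smaller of $A$ and $A'$ is a uniform subset of the larger. Hence, for every $P$,
\[
\Pr\big(c_P(A)\ne c_P(A')\big)\le\frac{\E\big||A'|-k\big|}k\le\frac1{\sqrt k}.
\]
It follows that $|F(\pi')-(1-d(c))|\le k^{-1/2}$. The estimate $1-\hat F$ has expected error at most $\varepsilon_T+k^{-1/2}\le2\sqrt{\varepsilon_T}$.

After truncating the estimates to $[0,1]$, the proof of Corollary \ref{cor:ident} applies unchanged. \qed

\subsection{Proof of Theorem \ref{thm:models}}

Assume $T\ge8$. Let $\pi'$ be the product design of the shelf, and let $\hat\pi'$ be its assortment design. Draw $T$ sets from $\hat\pi'$, apply the deletion rule independently to each, and present the resulting menus. Call a menu a \emph{success} for $\theta$ if it is empty or the choice from it is admissible. Let $\hat F$ be the largest fraction of successes over $\theta$, and report $1-\hat F$.

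Let $v(A',\theta)$ be the probability of success given the shelf $A'$. It depends on $\theta$ only through its restriction to $A'$. Put $F(\nu)=\max_\theta\nu(v(\cdot,\theta))$, so that $F(\pi')=1-d^{\mathcal M}(c)$.

Let $U=\{x:\hat p_x>0\}$ and $u=m^2k$. Since $\E|U|\le mk$, the event $|U|>u$ has probability at most $1/m$. Outside this event, $\theta$ has at most $(2u)^{r|U|}$ restrictions to $U$, and (F1) gives
\[
\E[\hat F\mid\hat p]\le F(\hat\pi')+\sqrt{\frac{r|U|\log(2u)}{2T}} .
\]

Let $\Gamma=(\{1,\dots,\lfloor u\rfloor\}\times\{0,1\})^r$. When $|U|\le u$, select a parameter that is optimal for $\hat\pi'$. Grade each item of $U$ by its $r$ ranks within $U$ and its $r$ set memberships. In all other cases assign a fixed grade.

If the items of $A'$ have distinct ranks in each of the $r$ coordinates, their grades specify a restriction of a parameter to $A'$. Let $V(A',\sigma)$ be the corresponding value of $v$, and let it be zero otherwise. Breaking ties in an arbitrary grading $\sigma'$ shows that $\pi'(V(\cdot,\sigma'))\le F(\pi')$. For our grading, $\hat\pi'(V(\cdot,\sigma))=F(\hat\pi')$ when $|U|\le u$, and $\Lambda\le k\log|\Gamma|\le rk\log(2u)$. Lemma \ref{lem:round} and Jensen's inequality now give
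\[
\E\hat F\le F(\pi')+\sqrt{2rk\log(2u)}\;m^{-1/4}+\sqrt{\frac{rmk\log(2u)}{2T}}+\frac1m .
\]
Since $\log(2u)=O(\log(kT))$, the excess is $O(\sqrt{rk\log(kT)}\,T^{-1/6})$. The argument for \eqref{eq:twosided}, with an optimal $\theta$ in place of $P^*$, bounds the absolute error. \qed

\end{document}
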